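\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}[thm]{Main Theorem}

\newcommand{\yinv}{\mu}
\newcommand{\metrics}{\mathcal{M}}
\newcommand{\dv}{d\mu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Prescribing scalar curvature and total volume without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of the theorem of Kobayashi and Matsuo that, on a closed manifold of dimension $\ge 3$ with positive Yamabe invariant, every smooth function is the scalar curvature of a metric of unit volume.
\end{abstract}
\maketitle

\section{Introduction}
	By a theorem of Kazdan and Warner~\cite{KW}, a closed manifold $X$ of dimension $m \ge 3$ that carries a metric of positive scalar curvature carries a metric with any prescribed scalar curvature.
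	Kobayashi~\cite{Kobayashi} asked what happens when the volume is also required to be $1$.

	The answer involves the Yamabe invariant.
	For a metric $g$ we write $R_g$ or $R(g)$, $\dv_g$, and $\vol(X,g)$ for its scalar curvature, volume element, and total volume.
	The Yamabe invariant is
	\[
		\yinv(X) := \sup_C \inf_{g \in C} \ \vol(X,g)^{-\frac{m-2}{m}} \int_X R_g \,\dv_g,
	\]
	where $C$ runs over the conformal classes on $X$.
	It is positive exactly when some metric on $X$ has positive scalar curvature.

	Kobayashi settled the case $\yinv(X) \le 0$.
	For $\yinv(X) > 0$ he realised all functions other than the constants $\ge \yinv(X)$~\cite[Theorem 3]{Kobayashi}.
	These constants were realised by Matsuo~\cite{Matsuo}, whose proof rests on the gluing theorem of Corvino, Eichmair, and Miao~\cite{CEM} and on Koiso's structure theorems for constant scalar curvature metrics and for Einstein metrics~\cite{Koiso1,Koiso2}.
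	We reprove both results for $\yinv(X) > 0$ by a single argument.
	\begin{main} \label{thm:main}
		Suppose that $X$ is a closed manifold with $\dim X \ge 3$ and $\yinv(X) > 0$.
		For every $f \in C^\infty(X)$, and in particular for every constant $f \ge \yinv(X)$, there is a smooth metric on $X$ with scalar curvature $f$ and volume $1$.
	\end{main}
	The tools are linear elliptic theory, the implicit function theorem, and Brouwer's fixed point theorem.
	The main step is to show that scalar curvature can be lowered at will without changing the volume.
	\begin{thm} \label{thm:lower}
		Suppose that $(X,g)$ is a closed Riemannian manifold with $\dim X \ge 3$, and that $f \in C^\infty(X)$ satisfies $f < R_g$ everywhere.
		Then there are smooth metrics $\hat{g}$, arbitrarily $C^0$-close to $g$, with $R_{\hat{g}} = f$ and $\vol(X,\hat{g}) = \vol(X,g)$.
	\end{thm}
	Lohkamp~\cite{Lohkamp} showed that scalar curvature can be lowered in this way up to an arbitrarily small error, and Aliouane, Rifford, and Theilli\`ere~\cite{ART} reproved this with corrugations.
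	The closest result to Theorem~\ref{thm:lower} is due to Wan~\cite{Wan}, who removes the error for constant $f$ by a conformal change.
	He also allows $f \le R_g$ and obtains Lipschitz bounds, but does not prescribe the volume.
	We follow his scheme of a corrugation and a conformal correction, and our corrugation is the leading term of the one in~\cite{ART}.
	None of these results is used in the proof.

\section{Proof}

\subsection{Outline}
	Unit-volume metrics with $R_g > f$ can be written down explicitly (Lemma~\ref{lemma:large}), so the task is to prove Theorem~\ref{thm:lower}.
	We first lower the scalar curvature approximately, by an oscillation that preserves the volume element (Lemma~\ref{lemma:wave}).
	We then correct both the curvature and the volume by a conformal factor (Lemma~\ref{lemma:conformal}).

	Two choices keep the argument short.
	First, we measure the error in the weak norm $W^{-1,p}$.
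	This norm hardly sees rapid oscillations or bounded errors on sets of small measure, so one sine wave in one chart is enough.
	Second, we impose no non-degeneracy condition.
	The conformal correction then meets a finite dimensional obstruction, which we cancel by adjusting the amplitude of the wave.
	Both devices have precedents.
	Averaging of short waves is familiar from general relativity~\cite{Burnett}, and the implicit function theorem is applied to a scalar curvature error measured in a weak norm in~\cite{KW,VW}.
	Cancelling a cokernel with free parameters is a Lyapunov-Schmidt argument, used for scalar curvature in~\cite{Corvino}.

	Throughout, $X$ is closed of dimension $m \ge 3$, and $\Delta_g = -\mathrm{tr}_g \nabla^2$.
	With $a := 4(m-1)/(m-2)$ and $q := (m+2)/(m-2)$, the conformal transformation law takes the two equivalent forms
	\begin{align}
		u^q \, R(u^{4/(m-2)} g) &= a \Delta_g u + R_g u, \label{eq:u} \\
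		e^{2w} R(e^{2w} g) &= R_g + 2(m-1) \Delta_g w - (m-1)(m-2) |dw|_g^2. \label{eq:w}
	\end{align}

\subsection{Metrics with large scalar curvature}
	The following lemma is due to Kobayashi~\cite{Kobayashi}.
	We give a direct proof.
	\begin{lemma} \label{lemma:large}
		If $\yinv(X) > 0$, then for every $r \in \R$ there is a metric of volume $1$ on $X$ with scalar curvature $> r$.
	\end{lemma}
	\begin{proof}
		Fix a metric $g$ with $R_g > 0$, a point $x_0$, and a smooth function $\psi$ that equals $\dist(x_0,\cdot)^2$ near $x_0$ and is positive on $X \setminus \{x_0\}$.
		For $\delta \in (0,1]$, the function $v := (\delta + \psi)^{-(m-2)/4}$ satisfies
		\[
			a \Delta_g v = (m-1) \left( -\Delta_g \psi - \frac{m+2}{4} \, \frac{|d\psi|^2}{\delta + \psi} \right) v^q.
		\]
		We have $-\Delta_g \psi (x_0) = 2m$, and $|d\psi|^2 = 4\psi$ near $x_0$.
		Hence the expression in large parentheses is at least $(m-2)/2$ on a ball about $x_0$ that does not depend on $\delta$.
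		Outside this ball, $v$ is bounded in $C^2$ uniformly in $\delta$.
		Thus $a \Delta_g v \ge v^q - C$ on $X$, with $C > 0$ independent of $\delta$.

		Put $\Lambda := (C+1)/\min R_g$ and $u := v + \Lambda$.
		Then
		\[
			a \Delta_g u + R_g u \ge v^q + 1 \ge (1+\Lambda)^{-q} u^q.
		\]
		By \eqref{eq:u}, the metric $u^{4/(m-2)} g$ has scalar curvature at least $(1+\Lambda)^{-q}$.
		Its volume $V_\delta$ is at least $\int_X (\delta + \psi)^{-m/2} \,\dv_g$, which tends to $\infty$ as $\delta \to 0$.
		After rescaling to volume $1$, the scalar curvature is at least $(1+\Lambda)^{-q} V_\delta^{2/m}$, and this exceeds $r$ for small $\delta$.
	\end{proof}

\subsection{Corrugation}
	From now on we fix a smooth metric $g$ and a smooth function $f < R_g$.
	Let $p := 4m$, and let $p'$ be the conjugate exponent.
	The space $W^{-1,p}$ is the dual of $W^{1,p'}(X)$, and functions are regarded as elements of it by integration against $\dv_g$.
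	Sobolev's inequalities give continuous inclusions $W^{1,p} \subset C^0$ and $L^m \subset W^{-1,p}$.
	\begin{lemma} \label{lemma:wave}
		Assume that $X$ is connected.
		Let $B$ be a compact subset of a finite dimensional subspace of $C^\infty(X)$ such that $f + \xi < R_g$ for all $\xi \in B$.
		For every $\varepsilon > 0$ there are smooth metrics $\gamma_\xi$, depending continuously on $\xi \in B$ in the $C^2$ topology, such that
		\[
			\dv_{\gamma_\xi} = \dv_g, \qquad \|\gamma_\xi - g\|_{C^0} < \varepsilon, \qquad \|R(\gamma_\xi) - f - \xi\|_{W^{-1,p}} < \varepsilon.
		\]
	\end{lemma}
	\begin{proof}
		Fix $x_0 \in X$ and put $t := \dist(x_0,\cdot)$.
		Remove from $X$ the cut locus of $x_0$ and one closed geodesic segment running from $x_0$ to its cut point.
		What remains is an open set $U$ of full measure.
		Geodesic polar coordinates $(t,y)$ identify $U$ with an open subset of $(0,\infty) \times (S^{m-1} \setminus \{\mathrm{pt}\}) \cong (0,\infty) \times \R^{m-1}$, and $g = dt^2 + g_t$ on $U$.
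		For every metric of this form, the Gauss and Riccati equations give
		\begin{equation} \label{eq:gauss}
			R_g = R(g_t) - 2 \partial_t H - H^2 - |A|_{g_t}^2, \qquad A := \tfrac{1}{2} \partial_t g_t, \quad H := \partial_t \log \sqrt{\det g_t}.
		\end{equation}
		Applying the Gram-Schmidt process to $dy_1, \dots, dy_{m-1}$, write $g_t = \theta_1^2 + \dots + \theta_{m-1}^2$.
		Since $m \ge 3$, we can set $h := \theta_1^2 - \theta_2^2$; note that $|h|^2 = 2$.

		Choose $\chi \in C_c^\infty(U)$ with $0 \le \chi \le 1$ and equal to $1$ outside a set of so small a measure that
		\begin{equation} \label{eq:cutoff}
			\|(1-\chi^2)(R_g - f - \xi)\|_{W^{-1,p}} < \varepsilon/2 \qquad \text{for all } \xi \in B.
		\end{equation}
		This is possible because $L^m \subset W^{-1,p}$.
		For $N \ge 1$, define
		\begin{gather*}
			b := \chi \sqrt{R_g - f - \xi}, \qquad s := N^{-1} b \sin Nt, \\
			\gamma_\xi := g + (e^{2s} - 1) \theta_1^2 + (e^{-2s} - 1) \theta_2^2.
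		\end{gather*}
		This is a smooth metric on $X$.
		It equals $g$ outside $\supp \chi$, depends continuously on $\xi$ in $C^2$, and has volume element $\dv_g$.
		Below, $O(N^{-1})$ is uniform on $\supp \chi$ and in $\xi \in B$.
		Clearly $\gamma_\xi = g + O(N^{-1})$.

		We compare the terms of \eqref{eq:gauss} for $\gamma_\xi$ with those for $g$.
		The function $H$ is the same, because the volume element is.
		The term $R(g_t)$ changes by $O(N^{-1})$, because $s$ and its first two derivatives in $y$ are $O(N^{-1})$.
		Finally, $\partial_t s = b \cos Nt + O(N^{-1})$, so $A$ is replaced by $A + (b \cos Nt) h + O(N^{-1})$.
		Therefore
		\[
			R(\gamma_\xi) = R_g - 2b \langle A, h \rangle \cos Nt - 2 b^2 \cos^2 Nt + O(N^{-1}).
		\]
		Since $2\cos^2 Nt = 1 + \cos 2Nt$, it follows that, on all of $X$,
		\[
			R(\gamma_\xi) - f - \xi = (1-\chi^2)(R_g - f - \xi) - 2b \langle A, h \rangle \cos Nt - b^2 \cos 2Nt + O(N^{-1}).
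		\]
		The two oscillating terms have the form $c \cos kt$, where $k \ge N$ and $c$ is supported in $\supp \chi$ and bounded in $C^1$ independently of $N$ and $\xi$.
		For $\phi \in C^\infty(X)$, integration by parts gives
		\[
			\int_X (c \cos kt) \, \phi \,\dv_g = -\frac{1}{k} \int_X (\sin kt) \, \mathrm{div}_g (c \phi \, \partial_t) \,\dv_g = O(N^{-1}) \, \|\phi\|_{W^{1,p'}}.
		\]
		So both terms are $O(N^{-1})$ in $W^{-1,p}$.
		In view of \eqref{eq:cutoff}, any sufficiently large $N$ will do.
	\end{proof}

\subsection{Conformal correction}
	We use two standard facts about the Laplacian of a smooth metric on a closed manifold; see~\cite[Chapter 13]{Taylor} for the underlying estimates.
	First, for $c \in C^\infty(X)$, the kernel of $\Delta + c \colon W^{1,p} \to W^{-1,p}$ is a finite dimensional space of smooth functions and is a complement of the image.
	Second, $\Delta w \in L^{2m}$ implies $w \in W^{2,2m}$, and $\Delta w \in C^{k,1/2}$ implies $w \in C^{k+2,1/2}$.

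	Let $\metrics^0$ be the set of continuous metrics on $X$.
	It is open in the Banach space of continuous symmetric $2$-tensors.
	Set
	\[
		T := 2(m-1) \Delta_g - 2f, \qquad E := \ker T + \R f.
	\]
	Thus $E$ is a finite dimensional subspace of $C^\infty(X)$.
	\begin{lemma} \label{lemma:conformal}
		There are a neighbourhood $\mathcal{N}$ of $(g,0)$ in $\metrics^0 \times W^{-1,p}$ and a continuous map $(\Omega,\Xi) \colon \mathcal{N} \to W^{1,p} \times E$, vanishing at $(g,0)$, with the following property.
		If $(\gamma,\sigma) \in \mathcal{N}$, the metric $\gamma$ is smooth, $\dv_\gamma = \dv_g$, and
		\begin{equation} \label{eq:match}
			R_\gamma = f + \Xi(\gamma,\sigma) + \sigma,
		\end{equation}
		then $e^{2\Omega(\gamma,\sigma)} \gamma$ is a smooth metric with scalar curvature $f$ and volume $\vol(X,g)$.
	\end{lemma}
	\begin{proof}
		For $\gamma \in \metrics^0$ and $w \in W^{1,p}$, let $D_\gamma w \in W^{-1,p}$ be the functional $\phi \mapsto \int_X \langle dw, d\phi \rangle_\gamma \,\dv_g$.
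		If $\gamma$ is smooth and $\dv_\gamma = \dv_g$, then $D_\gamma = \Delta_\gamma$.
		Define
		\[
			\Phi = (\Phi_1, \Phi_2) \colon (\metrics^0 \times W^{-1,p}) \times (W^{1,p} \times E) \to W^{-1,p} \times \R
		\]
		by
		\begin{align*}
			\Phi_1(\gamma,\sigma;w,\xi) &:= f + \xi + \sigma + 2(m-1) D_\gamma w - (m-1)(m-2) |dw|_\gamma^2 - f e^{2w}, \\
			\Phi_2(\gamma,\sigma;w,\xi) &:= \int_X (e^{mw} - 1) \,\dv_g.
		\end{align*}
		The terms $D_\gamma w$ and $|dw|_\gamma^2 \in L^{2m} \subset W^{-1,p}$ are bounded multilinear expressions in $\gamma^{-1}$ and $w$, and the exponentials are smooth maps of $w \in C^0$.
		Hence $\Phi$ is smooth.
		It vanishes at $(g,0;0,0)$, where its derivative with respect to $(w,\xi)$ is
		\[
			(v,\eta) \mapsto \left( Tv + \eta, \ m \int_X v \,\dv_g \right).
		\]
		This linear map is surjective: its first component is surjective because $E \supset \ker T$, and it sends $(1,2f)$ to $(0, m \, \vol(X,g))$.
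		Its kernel is finite dimensional, because $\ker T$ and $E$ are.
		We restrict $(w,\xi)$ to a closed complement of this kernel and apply the implicit function theorem.
		This yields $\mathcal{N}$ and a continuous map $(\Omega,\Xi)$, vanishing at $(g,0)$, such that $\Phi(\gamma,\sigma;\Omega(\gamma,\sigma),\Xi(\gamma,\sigma)) = 0$ on $\mathcal{N}$.

		Now let $(\gamma,\sigma)$ be as in the statement, and put $w := \Omega(\gamma,\sigma)$.
		By \eqref{eq:match}, the equation $\Phi_1 = 0$ reads
		\[
			R_\gamma + 2(m-1) \Delta_\gamma w - (m-1)(m-2) |dw|_\gamma^2 = f e^{2w}.
		\]
		Thus $\Delta_\gamma w \in L^{2m}$, so $w \in W^{2,2m} \subset C^{1,1/2}$, and repeated use of Schauder regularity shows that $w$ is smooth.
		By \eqref{eq:w}, the scalar curvature of $e^{2w} \gamma$ is $f$.
		Since $\Phi_2 = 0$, its volume is $\vol(X,g)$.
	\end{proof}

	It remains to choose the parameter $\xi$ in Lemma~\ref{lemma:wave} so that \eqref{eq:match} holds.
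	\begin{proof}[Proof of Theorem \ref{thm:lower}]
		Treating each component separately, we may assume that $X$ is connected.
		Let $B \subset E$ be a closed ball about $0$, so small that $f + \xi < R_g$ for all $\xi \in B$.
		Choose $\varepsilon > 0$ such that every pair $(\gamma,\sigma)$ with $\|\gamma - g\|_{C^0} < \varepsilon$ and $\|\sigma\|_{W^{-1,p}} < \varepsilon$ lies in $\mathcal{N}$ and satisfies $\Xi(\gamma,\sigma) \in B$.
		Take the metrics $\gamma_\xi$ of Lemma~\ref{lemma:wave}, and put $\sigma_\xi := R(\gamma_\xi) - f - \xi$.
		Then
		\[
			\xi \mapsto \Xi(\gamma_\xi,\sigma_\xi)
		\]
		is a continuous map from $B$ to itself.
		By Brouwer's theorem it has a fixed point $\xi$.
		For this $\xi$, the pair $(\gamma_\xi,\sigma_\xi)$ satisfies \eqref{eq:match}, so Lemma~\ref{lemma:conformal} gives a smooth metric $\hat{g} := e^{2\Omega(\gamma_\xi,\sigma_\xi)} \gamma_\xi$ with scalar curvature $f$ and volume $\vol(X,g)$.
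		Since $\Omega$ is continuous and vanishes at $(g,0)$, the metric $\hat{g}$ tends to $g$ in $C^0$ as $\varepsilon \to 0$.
	\end{proof}

	\begin{proof}[Proof of Main Theorem \ref{thm:main}]
		Lemma~\ref{lemma:large} provides a metric $g$ with $\vol(X,g) = 1$ and $R_g > \max f$.
		Apply Theorem~\ref{thm:lower} to $g$ and $f$.
	\end{proof}

\end{document}
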